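# Comment on the pseudo spin interpretation of the $T_S$-anomaly in betaine calcium chloride dihydrate

Claude

*Autonomous unpublished manuscript*

Neubert and Pleimling [1] have attributed the $T_S$-anomaly [2] of betaine calcium chloride dihydrate (BCCD) to an internal transition of the Double Ising Spin (DIS) model. In their picture the fourfold phase jumps from a nearly sinusoidal to a strongly anharmonic modification and keeps both its period and its space group. They proposed this in place of the Landau theory of Hlinka and Ishibashi [3], in which the space group changes.

Here we prove that this jump is not an equilibrium transition of the mean field theory in which it was found. The two modifications are never stable together, and neither can be deformed into the other through stable fourfold profiles. Some other structure must therefore intervene. The proof holds at every temperature and for all in-layer couplings, in an explicit range of axial couplings that contains those used for BCCD.

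The evidence for a direct transition is numerical and is given in reference [4]. There the mean field equations were iterated from several starting profiles, and all initial sign patterns were tried at selected parameter values. A mean field transfer matrix calculation compared the two modifications with each other. The Monte Carlo data shown there concern a different commensurate phase. Later work on the anharmonic modulation of BCCD includes a neutron structure analysis [5] and models with anharmonic nearest neighbour couplings [6]. We know of no analytic result on whether the two modifications can coexist.

The difficulty with the proposed interpretation is that a crossing of two free energy branches is a phase transition only if no third profile lies lower. We construct such profiles by cutting and rejoining the given ones, a method that goes back to the theory of the Frenkel–Kontorova chain [7,8]. The ordering theorems for that chain concern a single variable per site, so the estimates needed here are derived in full.

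The DIS model [1,4] has two pseudo spins $\tau,\sigma=\pm1$ per site, and its layers $\ell$ are the half cells of BCCD. The Hamiltonian is

$$
\begin{aligned}
\mathcal H={}&\sum_{i,\ell}\Big[K\tau_{i\ell}\tau_{i,\ell+1}+L\sigma_{i\ell}\sigma_{i,\ell+1}+\tfrac M2(\sigma_{i\ell}\tau_{i,\ell+1}-\tau_{i\ell}\sigma_{i,\ell+1})\Big]\\
&+\sum_{\langle ij\rangle,\ell}\big[J\tau_{i\ell}\tau_{j\ell}+J'\sigma_{i\ell}\sigma_{j\ell}\big],
\end{aligned}\tag{1}
$$

where $\langle ij\rangle$ runs over the bonds of a square lattice. We take $J,J'\le0$, $K<0$, $L>0$ and $M>0$, the signs for which internal transitions were reported. Let $t_\ell$ and $s_\ell$ be the averages of $\tau$ and $\sigma$ in layer $\ell$. For a profile that repeats after eight layers, the mean field free energy per column and period is, up to a constant,

$$
F=\sum_{\ell=1}^{8}\Big[U(t_\ell)+V(s_\ell)+Kt_\ell t_{\ell+1}+Ls_\ell s_{\ell+1}+\tfrac M2(s_\ell t_{\ell+1}-t_\ell s_{\ell+1})\Big].\tag{2}
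$$

Here $U(t)=2Jt^2+k_BT\int_0^t\operatorname{artanh}z\,dz$, and $V$ is the same function with $J'$ in place of $J$. We call a profile *stable* if it minimizes (2). Every equilibrium profile of period eight is stable, so our conclusions apply whether or not other periods are admitted.

A *fourfold profile* is one of the form

$$
\begin{array}{lrrrrrrrr}
t:&t_1&t_2&t_2&t_1&-t_1&-t_2&-t_2&-t_1\\
s:&-s_1&s_2&-s_2&s_1&s_1&-s_2&s_2&-s_1
\end{array}\tag{3}
$$

with amplitudes $0<t_1\le t_2$ and $s_1>0$. It is a *low temperature modification* if $s_2>0$ and a *high temperature modification* if $s_2<0$. These are the profiles of reference [4]. The condition on $t_1,t_2$ says that the ratio of the third to the first harmonic of $t$ lies in $(1-\sqrt2,\sqrt2-1]$, the upper limit being the square wave. The calculated and measured ratios quoted in [4] lie between 0.15 and 0.39.

**Theorem.** *Let $T>0$ and $g=M/(2\sqrt{|K|L})>1$.*

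*(i) No fourfold profile with $s_2=0$ is stable.*

*(ii) A low and a high temperature modification are never both stable if one of the following conditions holds:*

*(A) $g\ge2$, that is, $M^2\ge16|K|L$, with $T$, $J$ and $J'$ arbitrary;*

*(B) $k_BT<4|J'|$, and the positive root $m$ of $V'(m)=0$ satisfies*

$$
mV''(m)\ge 2M+\frac{M^2}{2|K|}.\tag{4}
$$

**Corollary.** *Consider a continuous path of temperatures and couplings along which the hypotheses of (ii) hold and the zero (para) profile is not stable. If a low temperature modification is stable at one end and a high temperature modification at the other, then the path contains an open interval on which no fourfold profile is stable.*

The fourfold phase was studied in [4] at $L/M=0.05$. Condition (A) then covers all $|K|/M\le1.25$, while the multiphase point from which this phase emerges lies at $|K|/M=0.95$.

*Preliminaries.* We absorb a factor $\sqrt{|K|}$ into $t$ and a factor $\sqrt L$ into $s$, and keep the names $U,V$ for the rescaled functions. The bond between successive layers then contributes

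$$
-t_\ell t_{\ell+1}+s_\ell s_{\ell+1}+g(s_\ell t_{\ell+1}-t_\ell s_{\ell+1}).\tag{5}
$$

The functions $a(t)=U'(t)/t$ and $b(s)=V'(s)/s$ are power series in $t^2$ and $s^2$ whose non-constant terms have positive coefficients. They are therefore strictly increasing and convex in $t^2$ and $s^2$. For the same reason $U'$ and $V'$ are convex for positive arguments, which is the mean field form of the Griffiths–Hurst–Sherman inequality [9].

Put
$$Q(t,s)=2gts-t^2-s^2,\qquad \gamma=g+\sqrt{g^2-1}.$$
For a profile of the form (3), $F=4\Phi$ with

$$
\begin{aligned}
\Phi={}&U(t_1)+U(t_2)+V(s_1)+V(s_2)-t_1t_2-s_1s_2\\
&-g(t_1s_2+s_1t_2)-\tfrac12Q(t_1,s_1)+\tfrac12Q(t_2,s_2).
\end{aligned}\tag{6}
$$

Since $U'$ and $V'$ diverge at saturation, a stable profile is stationary:

$$
\begin{aligned}
U'(t_1)&=t_2-t_1+g(s_1+s_2),& V'(s_1)&=s_2-s_1+g(t_1+t_2),\\
U'(t_2)&=t_1+t_2+g(s_1-s_2),& V'(s_2)&=s_1+s_2+g(t_1-t_2).
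\end{aligned}\tag{7}
$$

Reversing all signs in layers 5 to 8 changes $F$ by $4Q(t_1,s_1)$. Stability thus requires $Q(t_1,s_1)\ge0$. In particular, no fourfold profile is stable for $g<1$.

*Proof of (i).* The argument is of the kind underlying Mather's graph theorem [8]. Suppose that a fourfold profile with $s_2=0$ is stable. Remove one layer $(t_2,0)$ from the positive band and insert a layer $(-t_2,0)$ in the middle of the negative band. The new profile has the same site and bond terms as the old one, so it is also stable.

Stationarity at the centre of its three-layer band gives $U'(t_2)=2t_1+2gs_1$. Comparison with (7) yields $t_2-t_1=gs_1$. But the equation for $V'(s_2)$ gives $s_1=g(t_2-t_1)$. These relations are incompatible for $g>1$ and $s_1>0$. ∎

*Proof of (ii).* Suppose that two fourfold profiles
$$X=(t_1,t_2,s_1,s_2),\qquad Y=(\bar t_1,\bar t_2,\bar s_1,-\bar s_2)$$
are both stable, with all eight amplitudes positive. Define

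$$
\delta_t=t_1-\bar t_1,\quad \delta_s=s_1-\bar s_1,\quad e=\bar t_2-t_2,\quad S=s_2+\bar s_2,\quad \varphi=S-ge .
$$

Subtracting the equations (7) for $Y$ from those for $X$ gives

$$U'(t_1)-U'(\bar t_1)=g\varphi+(g^2-1)e+g\delta_s-\delta_t,\tag{8a}$$
$$V'(s_1)-V'(\bar s_1)=\varphi+g\delta_t-\delta_s,\tag{8b}$$
$$V'(s_2)+V'(\bar s_2)=S+\delta_s+g(\delta_t+e).\tag{8c}$$

Steps 1 to 3 bound the stiffness $V''(\bar s_1)$ from above and settle case (B). Steps 4 to 6 show that in case (A) the stiffness exceeds this bound.

*Step 1: a mixed profile.* For $0\le u\le1$, form $X_u$ from $X$ by replacing $s_1$ with $s_1-u\delta_s$. Form $Y_u$ from $Y$ by replacing $\bar s_1$ with $\bar s_1+u\delta_s$. Take layers 1 to 4 from $X_u$ and layers 5 to 8 from $Y_u$. By (5), the free energy of this profile exceeds the minimum by

$$
2[\Phi(X_u)-\Phi(X)]+2[\Phi(Y_u)-\Phi(Y)]+Q\big(\delta_t,(1-2u)\delta_s\big).\tag{9}
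$$

By stationarity, the two square brackets add up to

$$
V(s_1-u\delta_s)+V(\bar s_1+u\delta_s)-V(s_1)-V(\bar s_1)+u\delta_s[V'(s_1)-V'(\bar s_1)]+u^2\delta_s^2 .
$$

Let $\beta$ be the minimum of $V''$ between $s_1$ and $\bar s_1$. The first four terms together are at most $-\beta u(1-u)\delta_s^2$. Since (9) is non-negative, inserting (8b) gives

$$
\delta_t^2+[1+2(\beta-1)u(1-u)]\,\delta_s^2\le2\delta_s[(1-u)g\delta_t+u\varphi].\tag{10}
$$

The cases $u=0$ and $u=1$ read

$$
\delta_t^2+\delta_s^2\le2g\delta_t\delta_s,\qquad \delta_t^2+\delta_s^2\le2\delta_s\varphi .\tag{11}
$$

*Step 2: $\delta_t$, $\delta_s$ and $e$ are positive.* If one of $\delta_t,\delta_s$ vanishes, then both do by (11). Equations (8a) and (8b) then give $\varphi=e=0$, contrary to $S>0$. Hence $\delta_t\delta_s>0$.

The right-hand sides of (7) form the gradient of a quadratic form. Multiply the equations for $X$ by the components of $Y$, do the converse, and subtract, as in uniqueness proofs for sublinear equations [10]. The result is

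$$
\begin{aligned}
&t_1\bar t_1[a(t_1)-a(\bar t_1)]+t_2\bar t_2[a(t_2)-a(\bar t_2)]+s_1\bar s_1[b(s_1)-b(\bar s_1)]\\
&\qquad=s_2\bar s_2[b(s_2)-b(\bar s_2)].
\end{aligned}\tag{12}
$$

Suppose that the first three amplitudes of one profile are at least as large as those of the other, and not all equal to them. By (12), its fourth amplitude is then larger as well. At a stationary point, however,
$$\Phi=\sum_{j=1}^2\big[U(t_j)-\tfrac12t_jU'(t_j)+V(s_j)-\tfrac12s_jV'(s_j)\big].$$
This decreases strictly with the modulus of each amplitude, because $(U-\frac12tU')'=-\frac12t^2a'(t)$, and likewise for $V$. The supposition therefore contradicts $\Phi(X)=\Phi(Y)$.

If $\delta_s<0$, then (11) gives $\varphi<0$ and hence $e>0$, so $Y$ dominates $X$ in this sense. If $\delta_s>0$ and $e\le0$, then $X$ dominates $Y$. Only the case $\delta_t,\delta_s,e>0$ remains. In particular,
$$\bar t_1<t_1\le t_2<\bar t_2,\qquad \beta=V''(\bar s_1).$$

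*Step 3: an upper bound on $\beta$.* Put $r=\delta_s/\delta_t$ and $h=\varphi/\delta_t$. From (11),

$$
r\ge1/\gamma,\qquad 2rh\ge1+r^2 .\tag{13}
$$

We claim that

$$
\beta<\gamma h .\tag{14}
$$

We may assume $\beta>0$. Divide (10) by $\delta_t\delta_s$ and use $1/r+Cr\ge2\sqrt C$. Squaring the result gives
$$
2\beta u(1-u)\le(g^2-1)(1-u)^2+2gh\,u(1-u)+(h^2-1)u^2 .
$$
The choice $u/(1-u)=\sqrt{g^2-1}/h$ yields (14).

Let $\alpha$ be the slope of the chord of $U'$ over $[\bar t_1,\bar t_2]$. By convexity it is at least the slope over $[\bar t_1,t_1]$. Thus (8a) and (13) give $\alpha+1>gh+g/\gamma$, and with (14),

$$
\beta+1<\frac\gamma g(\alpha+1).\tag{15}
$$

To bound $\alpha$, write $\Delta=\bar t_2-\bar t_1$. Equation (7) for $Y$ gives

$$
(\alpha+1)\Delta=\bar t_1+\bar t_2+2g\bar s_2 .\tag{16}
$$

Hence $v=2g\bar s_2/(\alpha+1)$ lies between $0$ and $\Delta$. Compare $Y$ with the profile $(\bar t_1+v,\bar t_2,\bar s_1,+\bar s_2)$. Since $U'$ lies below its chord, $\Phi$ changes by at most
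$$2\bar s_2(g\Delta-\bar s_1)-2g\bar s_2v+\tfrac12(\alpha+1)v^2 .$$
This must be non-negative, so $(\alpha+1)(g\Delta-\bar s_1)\ge g^2\bar s_2$. Introduce
$$
x=s_2/\bar s_1,\qquad y=\bar s_2/\bar s_1,\qquad w=g(\bar t_1+\bar t_2)/\bar s_1 .
$$
By (16), the last inequality becomes $\alpha+1\le w+g^2y$. Thus, for every $g>1$, coexistence requires

$$
\beta+1<\frac\gamma g\,(w+g^2y).\tag{17}
$$

Case (B) follows at once. In the original units all amplitudes are below 1. As $\gamma<2g$, (17) implies
$$\bar s_1V''(\bar s_1)<2M+M^2/(2|K|)$$
in those units. Reversing $s$ in layer 1 of $Y$ changes $F$ by $2\bar s_1V'(\bar s_1)$. So $V'(\bar s_1)\ge0$, which means $\bar s_1\ge m$. Since $sV''(s)$ increases for $s\ge m$, this contradicts (4).

From now on $g\ge2$, and we return to the rescaled units. We put $N=2g^2-\frac18\ge\frac{63}8$ and use the elementary bounds
$$g\gamma\le2g^2-\tfrac12,\qquad g\sqrt{g^2+2}\ge g^2+\tfrac78 .$$

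*Step 4: consequences of the stability of $X$.* Reversing the sign of $s_2$ cannot lower $\Phi$, so

$$
s_1\ge g(t_2-t_1).\tag{18}
$$

By (7) and (18), $a(t_1)$ and $b(s_2)$ are positive. The first fact gives $U'(t_2)\ge U'(t_1)$, that is, $t_1\ge gs_2$. If $s_2\ge s_1$, the second would give $V'(s_2)\ge V'(s_1)$, that is, $s_1\ge gt_2\ge g^2s_2$, which is impossible. Hence $s_2<s_1$.

Now compare $X$ with the profile of period four whose layers are
$$(t_1,-s_1),\quad(t_2,s_1),\quad(-t_2,s_1),\quad(-t_1,-s_1).$$
It has $F/4=\Phi(t_1,t_2,s_1,s_1)-Q(t_2,s_1)$. The trapezoid rule for the convex function $V'$, together with (7), gives
$$
\Phi(t_1,t_2,s_1,s_1)-\Phi(X)\le(s_1-s_2)(gt_2-s_1)-\tfrac12(s_1-s_2)^2 .
$$
The right-hand side must therefore be at least $Q(t_2,s_1)$. This rearranges to
$$
[2t_2-g(s_1+s_2)]^2\ge(g^2+2)(s_1^2+s_2^2)+(2g^2-8)s_1s_2\ge(g^2+2)s_1^2 .
$$
The quantity in square brackets exceeds $-gs_1$, because $t_2\ge gs_2$. So it is at least $\sqrt{g^2+2}\,s_1$. With (18) we obtain

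$$
g(t_1+t_2)\ge Ns_1+g^2s_2 .\tag{19}
$$

Now $\bar t_1+\bar t_2=t_1+t_2+e-\delta_t$, and $g\delta_t\le g\gamma\delta_s<N\delta_s$. Hence

$$
w\ge N+g^2x .\tag{20}
$$

Equations (7) and (19) also give $b(s_1)>N-1$. The slope of the chord of $V'$ over $[\bar s_1,s_1]$ is at least $b(s_1)$, so (8b) yields

$$
Nr<g+h .\tag{21}
$$

*Step 5: a lower bound on $\beta$.* Define $s_*>0$ by $s_*^2=(s_2^3+\bar s_2^3)/S$. Apply Jensen's inequality to $b$ as a function of $s^2$, with weights $s_2/S$ and $\bar s_2/S$. Using (8c) and $S=h\delta_t+ge$, we find

$$
b(s_*)\le\frac{V'(s_2)+V'(\bar s_2)}{S}=1+\frac{(g+r)\delta_t+ge}{h\delta_t+ge}\le1+\max\Big(1,\frac{g+r}h\Big).\tag{22}
$$

First we show that $h\ge(g+r)/2$. Otherwise (13) gives $r>1/g$, while (21) gives $(2N-1)r<3g$. Together these would require $g^2<5/4$.

It follows that $b(s_*)\le3<b(s_1)$, so $s_*<s_1$. Since $h>g/2$, (21) also gives $r/h<3/N\le8/21$. Thus $\delta_s=(r/h)\varphi<8S/21$. Put
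$$
p=y-\tfrac12x,\qquad \rho=s_*^2/\bar s_1^2=p^2+\tfrac34x^2 .
$$
Then $p<s_1/\bar s_1<1+\frac8{21}(x+y)$, which implies $y<2+2x$. By (7) and (20),
$$b(\bar s_1)=w-1-y>N-3>3\ge b(s_*).$$
Therefore $s_*<\bar s_1$. In particular $\rho<1$ and $|p|<1$, which improves the last estimate to $b(\bar s_1)>N-2$.

Since $V''=b+2s^2\,db/d(s^2)$ and $b$ is convex in $s^2$,

$$
\beta\ge b(\bar s_1)+\frac{2[b(\bar s_1)-b(s_*)]}{1-\rho}.\tag{23}
$$

In particular, $\beta>3(N-2)-6=6g^2-\frac{99}8$.

This allows us to sharpen (22). If $h<g+r$, then (21) gives $gr<2g^2/(N-1)<\frac65$, and (14) gives $\beta<2g^2+\frac{12}5$. The two bounds on $\beta$ would require $4g^2<15$. Hence $h\ge g+r$, and $b(s_*)\le2$.

*Step 6: the contradiction.* By (17), the quantity $D=\beta+1-(\gamma/g)(w+g^2y)$ is negative. On the other hand, (23) with $b(s_*)\le2$ gives
$$
D\ge\Big(3-\frac\gamma g\Big)w-6-(3+g\gamma)y+\frac{2\rho}{1-\rho}(w-y-3).
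$$
From (20) and $g\gamma\le2g^2-\frac12$ we have
$$
\Big(3-\frac\gamma g\Big)w\ge2g^2+\tfrac{55}{64}+(g^2+\tfrac12)x,\qquad
(3+g\gamma)y\le(2g^2+\tfrac52)(p+\tfrac12x).
$$
Moreover,
$$
\frac\rho{1-\rho}\ge\frac{p^2}{1-p^2}+\tfrac34x^2,\qquad w-y-3\ge N-3-p>\tfrac{31}8 .
$$
The terms containing $x$ add up to at least $\frac{93}{16}x^2-\frac34x>-\frac1{32}$. Therefore
$$
D>2g^2-\tfrac{331}{64}-(2g^2+\tfrac52)p+\frac{2p^2}{1-p^2}\big(2g^2-\tfrac{25}8-p\big).
$$
For $|p|<1$ the right-hand side increases with $g^2$, so it suffices to take $g=2$. It is then clearly positive for $p\le0$. For $0<p<1$, multiply it by $1-p^2$ and use the tangent bound $p^3\ge0.48p-0.128$:
$$
\tfrac{181}{64}-\tfrac{21}2p+\tfrac{443}{64}p^2+\tfrac{17}2p^3>1.7-6.42p+6.9p^2 .
$$
The last quadratic has negative discriminant. Hence $D>0$, a contradiction. ∎

*Proof of the corollary.* In the original units $F$ is continuous in the parameters and in the profile, and the profiles form a compact set. A limit of stable fourfold profiles along the path is therefore stable and non-zero. It has the form (3) with $0\le t_1\le t_2$ and $s_1\ge0$.

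If $t_1$ or $s_1$ vanished, then $Q(t_1,s_1)\ge0$ would force both to vanish. Equation (7) would give $t_2+gs_2=s_2+gt_2=0$, which leaves only the zero profile. So the limit is a fourfold profile, and $s_2\ne0$ by (i).

The parts of the path on which the two modifications are stable are thus closed. They are non-empty by assumption and disjoint by (ii), so their complement contains an open interval. By (i), no fourfold profile is stable there. ∎

The mixed profile also gives a simple test that can be applied to any computed crossing. Suppose that two profiles of the form (3) have equal free energies. By (9) with $u=0$, alternating their bands lowers the free energy per layer, in the original units, by
$$
\tfrac18\big(|K|\delta_t^2+L\delta_s^2-M\delta_t\delta_s\big).
$$
This is positive whenever $\delta_s/\delta_t<|K|/M$.

The harmonics published in [4] for the two sides of the reported transition correspond to $s_1\approx0.912$, $s_2\approx0.801$, $\bar s_1\approx0.900$ and $\bar s_2\approx0.796$. Inserted in the mean field equations, they give $t_1\approx0.90$, $\bar t_1\approx0.81$ and $|K|/M\approx0.8$. Thus $g\approx2.5$ and $\delta_s/\delta_t\approx0.14$, far below the value needed for coexistence. These figures come from rounded data at two slightly different temperatures and serve only as an illustration.

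The result has three limitations. It concerns mean field theory, and experience with the ANNNI model shows that fluctuations can remove mean field phases of reduced symmetry [11]. For $1<g<2$ it excludes coexistence only under condition (B). It also does not identify the intervening structure, which must have another period, lack the symmetry (3), or have $t_2<t_1$. On the other hand, parts (i) and (ii)(A) use only the convexity and monotonicity properties stated in the preliminaries. They hold equally for two-mode Landau models in which $U$ and $V$ are even quartic polynomials with positive leading coefficients.

In the range covered by the theorem, then, the mean field DIS model cannot describe the $T_S$-anomaly as a single equilibrium transition between its two symmetric modifications. This is compatible with the same space group being observed on both sides of the anomaly. A single jump would have to come from metastability, from fluctuations, or from couplings absent from (1), such as strain or the anharmonic terms of reference [6]. Otherwise the anomaly conceals an intermediate structure. The mixed profile is a natural candidate. It contains even harmonics, which (3) forbids and which could be sought by diffraction close to $T_S$.

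---

[1] B. Neubert and M. Pleimling: *Comment on "On the $T_S$-Anomaly in Betaine Calcium Chloride Dihydrate"*, arXiv preprint (May 1998).

[2] M. Le Maire, R. Straub and G. Schaack: Phys. Rev. B **56** (1997) 134.

[3] J. Hlinka and Y. Ishibashi: J. Phys. Soc. Jpn. **67** (1998) 495.

[4] B. Neubert, M. Pleimling and R. Siems: cond-mat/9803252.

[5] O. Hernandez, M. Quilichini, J. M. Pérez-Mato, F. J. Zúñiga, M. Dušek, J.-M. Kiat and J. M. Ezpeleta: Phys. Rev. B **60** (1999) 7025.

[6] I. Etxebarria, J. Hlinka and M. Quilichini: J. Phys.: Condens. Matter **11** (1999) 5497; I. Etxebarria and J. M. Ezpeleta: Ferroelectrics **240** (2000) 1375.

[7] S. Aubry and P. Y. Le Daeron: Physica D **8** (1983) 381.

[8] J. N. Mather: Math. Z. **207** (1991) 169.

[9] R. B. Griffiths, C. A. Hurst and S. Sherman: J. Math. Phys. **11** (1970) 790.

[10] H. Brezis and L. Oswald: Nonlinear Anal. **10** (1986) 55.

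[11] C. S. O. Yokoi: Phys. Rev. B **43** (1991) 8487; K. Nakanishi: J. Phys. Soc. Jpn. **61** (1992) 2901; F. Rotthaus and W. Selke: J. Phys. Soc. Jpn. **62** (1993) 378.
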